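\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathsf n}
\newcommand{\dn}{\mathsf d}
\newcommand{\FS}{\mathsf S}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

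\begin{document}

\title{\bf Levinson's theorem in all degrees for\\
Aharonov-Bohm operators with several solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kellendonk, Pankrashkin and Richard proved a higher degree Levinson's theorem for families of Aharonov-Bohm operators with one solenoid whose wave operators are norm continuous. We extend it to any finite number of solenoids, with varying positions, fluxes and boundary conditions, and we remove the assumption on the wave operators. For non-integer total flux we only assume that the projection on the bound states is continuous, which is needed for its $K$-class to exist. For integer total flux this statement is false, and we prove a substitute. Every complex vector bundle occurs as a bundle of bound states, so the theorem is non-trivial in every even degree. In degree zero we obtain one explicit formula for all configurations and all self-adjoint extensions.
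\end{abstract}

\section{Introduction}

Levinson's theorem expresses the number of bound states of a quantum system through its scattering matrix. It can be read as an index theorem for the wave operators, see the review \cite{Ri}, and \cite{ACLR,ANRR} for recent developments. In a family of systems the bound states form a vector bundle, and one may ask for the whole bundle instead of its rank. Kellendonk, Pankrashkin and Richard \cite{KPR} did this for the Aharonov-Bohm operators with one solenoid. If the wave operators depend continuously in norm on the parameter, they show that the index map sends the class of their symbol to $-[P]_0$, where $P$ is the projection on the bound states. We know of no later improvement of this \emph{higher degree Levinson's theorem}.

That result has two limitations. First, its hypothesis forces the limits of the scattering matrix at energies $0$ and $+\infty$ to be continuous in the parameter. This already fails for simple families with one isolated eigenvalue. Second, the proof uses explicit formulas for one solenoid, and with one solenoid all Chern numbers beyond the first vanish. We remove both limitations. The main observation is that the scattering matrix, even when its limits are discontinuous, has a uniform spectral gap at low and at high energy. The gap allows one to close it into a loop, and this loop determines the bundle of bound states.

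The paper is organized as follows. Section \ref{secmodel} introduces the operators with $N$ solenoids, whose self-adjoint extensions were studied by Correggi and Fermi \cite{CF}. We mostly use the scattering matrix relative to the Friedrichs extension, in the form given by Behrndt, Malamud and Neidhardt \cite{BMN}. For $N=1$ it is the matrix of \cite{KPR} up to factors independent of the energy. Its eigenphases are counted by a quadratic form, an idea due to Pushnitski \cite{Pu}.

Section \ref{seczero} contains the $0$-degree statement, Theorem \ref{thm0}, and two asymptotic results which replace the explicit formulas. At high energy we show that the solenoids decouple. Related results are the analysis of two distant solenoids by Ito and Tamura \cite{IT} and the resolvent estimates of Yang \cite{Ya} when no three solenoids are collinear. Our argument applies to every configuration, and starts from a multiplier estimate of the kind used by Perthame and Vega \cite{PV}. At low energy, the resolvent of a fixed Friedrichs operator was expanded by Christiansen, Datchev and Yang \cite{CDY}. We need only the leading terms, but uniformly in the parameters, and we derive them directly.

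The main result, Theorem \ref{main}, is proved in Section \ref{sechigh}. We then discuss its optimality and give examples in all degrees. For a single operator, closing a path of scattering matrices by logarithms is a known device, see \cite{ACLR}. Winding numbers of reflection matrices at a fixed energy, which describe a different situation, appear in the theory of pumps \cite{BGO,LW}.

In Section \ref{secfree} we pass to the scattering matrix relative to the free Laplacian. This adds an explicit constant in degree zero and, for fixed solenoids, changes nothing in higher degrees. Two technical lemmas are proved in the appendices.

\section{The model with several solenoids}\label{secmodel}

Scalar products are antilinear in the first argument, and $A[\xi]:=\langle\xi,A\xi\rangle$. The \emph{index} of a quadratic form is its number of negative squares. Fourier coefficients refer to the basis $e^{im\theta}/\sqrt{2\pi}$. The letters $c,C$ denote positive constants which may change from line to line.

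\subsection{Boundary conditions}

A \emph{configuration} $\pp$ consists of $N\ge1$ distinct points $a_j\in\R^2\cong\C$ and of fluxes $\alpha_j\in(0,1)$. Its total flux is $\beta:=\sum_j\alpha_j$. Let $(r,\theta)$ and $(r_j,\theta_j)$ be the polar coordinates of $y\in\R^2$ about $0$ and about $a_j$, and set
\[
D:=\nabla+i\sum_j\alpha_j\nabla\theta_j,\qquad \LL:=-D\cdot D
\qquad\text{on }\R^2\setminus\{a_1,\dots,a_N\}.
\]
Let $\Omega_j$ be the plane without the half-lines $\{a_l+t(a_l-a_j)\mid t\ge0\}$, $l\ne j$. The function $\phi_j:=\sum_{l\ne j}\alpha_l(\theta_l-\theta_l(a_j))$ is single-valued on $\Omega_j$. There, multiplication by $e^{i\phi_j}$ turns $\LL$ into the expression $\LL_j$ for the $j$-th solenoid alone. We also fix a disc $B=\{r<\rho\}$ such that $|a_j|<\rho/2$ for all configurations under consideration. For $r>\rho/2$, multiplication by $e^{i\phi_\infty}$, where $\phi_\infty:=\sum_j\alpha_j(\theta_j-\theta)=O(r^{-1})$, turns $\LL$ into the expression for one solenoid of flux $\beta$ at the origin. We set
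\[
\nu_\iota:=|m+\alpha_j|\quad\text{for }\iota=(j,m),\ m\in\{0,-1\},
\qquad\qquad \mu_m:=|m+\beta|\quad\text{for }m\in\Z .
\]

Suppose that $u$ and $\LL u$ are in $L^2_{\rm loc}(\R^2)$. For $\iota=(j,m)$, the $m$-th Fourier coefficient of $e^{i\phi_j}u$ about $a_j$ has the form
\[
(\Gamma_0u)_\iota\,r_j^{-\nu_\iota}+(\Gamma_1u)_\iota\,\frac{r_j^{\nu_\iota}}{2\nu_\iota}+o(r_j^{\nu_\iota}),\qquad r_j\to0 .
\]
On the maximal domain in $L^2(\R^2)$, the map $(\Gamma_0,\Gamma_1)$ is onto $\C^{2N}\oplus\C^{2N}$ and
\[
\langle\LL u,v\rangle-\langle u,\LL v\rangle
=\langle\Gamma_1u,\Gamma_0v\rangle-\langle\Gamma_0u,\Gamma_1v\rangle .
\]
These facts follow by localization from the case $N=1$ treated in \cite{PR}, see also \cite{CF}. The self-adjoint realizations of $\LL$ are therefore the operators $H^U$, $U\in U(2N)$, defined by
\begin{equation}\label{bc}
(1-U)\Gamma_0u=i(1+U)\Gamma_1u .
\end{equation}
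The Friedrichs extension $H^F\ge0$ corresponds to $U=-1$. Let $\GG:=\ker(1+U)^\perp$, and let $\Theta:=-i(1-U)(1+U)^{-1}$, a self-adjoint operator in $\GG$. Then \eqref{bc} means that $\Gamma_0u\in\GG$ and $\Gamma_1u-\Theta\Gamma_0u\perp\GG$.

\subsection{The Weyl function}

A \emph{solution} at energy $z$ is a function $u\in L^2_{\rm loc}(\R^2)$ with $\LL u=zu$ away from the solenoids. It is real analytic there, so it vanishes if it vanishes outside $B$. For $\Im z\ge0$ we write $z=-k^2$ with $-\pi/2\le\arg k\le0$. Thus $k=-i\kappa$ when $z=\kappa^2$ and $\kappa>0$. We call $u$ \emph{outgoing} if
\begin{equation}\label{out}
e^{i\phi_\infty}u=\sum_{m\in\Z}b_m(u)\,\frac{K_{\mu_m}(kr)}{K_{\mu_m}(k\rho)}\,\frac{e^{im\theta}}{\sqrt{2\pi}}
\qquad\text{for }r\ge\rho .
\end{equation}
Here $K_\mu$ is the Macdonald function, and $b_m(u)$ denotes the $m$-th Fourier coefficient of $e^{i\phi_\infty}u$ on $\partial B$. For $z=0$ the quotient is replaced by $(\rho/r)^{\mu_m}$, so that outgoing means bounded at infinity. For $z\notin[0,\infty)$ it means square integrable. For $z=\kappa^2>0$ it gives the radiation condition
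\begin{equation}\label{rad}
u=O(r^{-1/2}),\qquad Du=i\kappa\,\frac yr\,u+O(r^{-3/2}).
\end{equation}
The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[a)] Let $(\pp_n,z_n)\to(\pp,z)$, and let $u_n$ be corresponding solutions in an open set, bounded in $L^2_{\rm loc}$. Then a subsequence converges to a solution in $L^2_{\rm loc}$, and smoothly away from the solenoids. The boundary values at the solenoids lying in this set converge as well.
\item[b)] For $\Im z\ge0$, $f\in L^2(B)$ and $\xi\in\C^{2N}$, there is a unique outgoing $u$ with $(\LL-z)u=f$ and $\Gamma_0u=\xi$. For $f=0$ we denote it by $\gamma(z)\xi$, and we set $M(z):=\Gamma_1\gamma(z)$.
\item[c)] The function $\gamma(z)\xi\in L^2_{\rm loc}$ and the matrix $M(z)$ are continuous in $(\pp,z)$, including at $z=0$. Moreover $V(\kappa):=\Im M(\kappa^2)$ is positive definite for $\kappa>0$.
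\item[d)] With $c_\iota:=2^{1-2\nu_\iota}\Gamma(1-\nu_\iota)/\Gamma(\nu_\iota)$ and some $\delta>0$, one has
\[
M(-k^2)=-\diag(c_\iota k^{2\nu_\iota})+O(e^{-\delta k}),\qquad k\to+\infty .
\]
For $N=1$ the formula holds for all $k$, without remainder.
\end{enumerate}
\end{lemma}

Thus $M$ is the Weyl function of the boundary triple $(\C^{2N},\Gamma_0,\Gamma_1)$. It extends holomorphically to $\C\setminus[0,\infty)$, with $M(\bar z)=M(z)^*$ and $\Im M(z)\ge0$ for $\Im z\ge0$. It is increasing on $(-\infty,0]$.

\subsection{Bound states and resonances}

Define the form $T(z)[\xi]:=\Theta[\xi]-M(z)[\xi]$ on $\GG$, and let $h$ and $h^F$ be the quadratic forms of $H^U$ and $H^F$. We use the following standard fact of extension theory, see \cite{DM} or \cite[Chap.~14]{Sch}. For $z<0$, the domain of $h$ is the direct sum of the domain of $h^F$ and of $\gamma(z)\GG$, and
\begin{equation}\label{BKV}
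h[f]-z\|f\|^2=h^F[g]-z\|g\|^2+T(z)[\xi]\qquad\text{for }f=g+\gamma(z)\xi .
\end{equation}
Hence the number of eigenvalues of $H^U$ below $z$ is the index of $T(z)$, and the number $n_-$ of negative eigenvalues is the index of $T(0)$. If $f$ is in the maximal domain and $\Gamma_0f\in\GG$, letting $z\to0$ in \eqref{BKV} gives
\begin{equation}\label{T0h}
T(0)[\Gamma_0f]\le h[f],\qquad\text{with equality if }\LL f=0 .
\end{equation}
Indeed, in the latter case $g=-z(H^F-z)^{-1}f$, so that $h^F[g]-z\|g\|^2\le|z|\,\|f\|^2$.

There are no positive eigenvalues, because a square integrable solution at positive energy vanishes outside $B$. Let $P$ be the projection on the span of all eigenfunctions of $H^U$. For $s\in(0,1]$, let $\nn(s)$ be the dimension of the space of solutions at energy $0$ which satisfy \eqref{bc} and are $O(r^{-s})$ at infinity. With $b_m(\xi):=b_m(\gamma(0)\xi)$, this space is the image under $\gamma(0)$ of
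\[
\mathcal K_s:=\{\xi\in\ker T(0)\mid b_m(\xi)=0\text{ whenever }\mu_m<s\}.
\]

Set $n_0:=\nn(1)$. Let $E$ be the sum of $\gamma(0)\mathcal K_1$ and of the negative eigenspaces, and let $\EE:=\Gamma_0E\subset\GG$. If $\beta\notin\Z$, then $E=\ran P$. If $\beta\in\Z$, then $E$ also contains the \emph{$p$-resonances}, which decay like $r^{-1}$ and are not in $L^2$. The map $\Gamma_0:E\to\EE$ is bijective. Indeed, if $\psi=\psi^-+\psi^0$ is split into its parts of negative and zero energy, then
\begin{equation}\label{onE}
T(0)[\Gamma_0\psi]=T(0)[\Gamma_0\psi^-]\le h[\psi^-].
\end{equation}
So $\Gamma_0\psi=0$ implies $\psi^-=0$, and then $\psi=\gamma(0)\Gamma_0\psi=0$. In particular $\dim\EE=n_-+n_0$.

\subsection{The scattering matrix}

By \cite[Sec.~3]{BMN}, the scattering matrix of the pair $(H^U,H^F)$ at energy $\kappa^2$ is, in a suitable spectral representation, the direct sum of an identity operator and of
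\begin{equation}\label{defS}
S(\kappa):=1+2iV^{1/2}(\Theta-M)^{-1}V^{1/2}\in U(2N),
\end{equation}
where $M=M(\kappa^2)$ and $V=V(\kappa)$. Here $(\Theta-M)^{-1}$ is the inverse of the operator in $\GG$ defined by $T(\kappa^2)$, extended by zero. It equals $[1-U-i(1+U)M]^{-1}\,i(1+U)$, so $S$ is continuous in $(\pp,U,\kappa)$.

Write $S=e^{2\pi i\Phi}$, with $\Phi$ self-adjoint and $\sigma(\Phi)\subset[0,1)$. For $s\in(0,1)$, let $Q_s(\kappa)$ be the spectral projection of $\Phi(\kappa)$ for the interval $(s,1)$, and set
\[
T_s(\kappa)[\xi]:=\Re T(\kappa^2)[\xi]+\cot(\pi s)\,\Im T(\kappa^2)[\xi],\qquad\xi\in\GG .
\]

\begin{lemma}\label{BS}
One has $\ker\Phi=(V^{1/2}\GG)^\perp$. The form $T_s(\kappa)$ is degenerate if and only if $s\in\sigma(\Phi(\kappa))$, and its index is $\rank Q_s(\kappa)$. The map $Q_s(\kappa)V^{1/2}$ is injective on any subspace where $T_s(\kappa)$ is negative definite.
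\end{lemma}

\begin{proof}
Define a self-adjoint operator $K$ in $V^{1/2}\GG$ by $K[V^{1/2}\xi]=\Re T(\kappa^2)[\xi]$. By \eqref{defS}, $S$ equals $(K+i)(K-i)^{-1}$ on this space and $1$ on its orthogonal complement. Hence $K=\cot(\pi\Phi)$ on $V^{1/2}\GG$, and
\[
T_s(\kappa)[\xi]=\big(\cot(\pi\Phi)-\cot(\pi s)\big)[V^{1/2}\xi].
\]
The assertions follow, since $\cot$ is decreasing on $(0,\pi)$.
\end{proof}

We shall often use that $\Re+\cot(\pi s)\Im$ maps $e^{-i\pi\mu}$ to
\[
\sigma_s(\mu):=\frac{\sin\pi(s-\mu)}{\sin\pi s},
\]
which has the sign of $s-\mu$ for $\mu\in[0,1]$.

\section{The $\boldsymbol 0$-degree Levinson's theorem}\label{seczero}

Let $\dn(s)$ be the rank of the map $\GG\ni\xi\mapsto(\xi_\iota)_{\nu_\iota>s}$.

\begin{theorem}\label{thm0}
Let $\pp$ and $U$ be arbitrary, and let $s\in(0,1)$ be different from all $\mu_m$ and all $\nu_\iota$. Then
\begin{equation}\label{ranks}
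\rank Q_s(\kappa)=n_-+\nn(s)\ \text{ for small }\kappa,\qquad
\rank Q_s(\kappa)=\dn(s)\ \text{ for large }\kappa .
\end{equation}
Consequently,
\begin{equation}\label{lev0}
\frac1{2\pi}\Big[\arg\det S(\kappa)\Big]_{0}^{+\infty}
=-n_--\int_0^1\nn(s)\,\dd s+\int_0^1\dn(s)\,\dd s .
\end{equation}
\end{theorem}

\begin{proof}
The equalities \eqref{ranks} are proved in the next two subsections. The kernel of $\Phi(\kappa)$ has constant dimension, so $\Phi$ is continuous in $\kappa$. Thus $2\pi\tr\Phi=2\pi\int_0^1\rank Q_s\,\dd s$ is a continuous argument of $\det S$, and \eqref{lev0} follows by dominated convergence.
\end{proof}

For $N=1$, the numbers $2\pi\int\nn$ and $-2\pi\int\dn$ are the threshold terms $\phi_1$ and $\phi_3$ tabulated in \cite[Sec.~3.3]{KPR}.

\subsection{The contribution of high energies}

\begin{prop}\label{high}
As $\kappa\to+\infty$, and locally uniformly in $\pp$,
\[
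\diag(\kappa^{-\nu_\iota})\,M(\kappa^2)\,\diag(\kappa^{-\nu_\iota})\longrightarrow
M_\infty:=-\diag(c_\iota e^{-i\pi\nu_\iota}).
\]
\end{prop}

By scaling, the left hand side is the matrix $M(1)$ of the configuration with positions $\kappa a_j$. We first prove an estimate which is uniform in the positions. Set $\|u\|_*^2:=\sum_j\int_{r_j<3}|u|^2$.

\begin{lemma}\label{morawetz}
There are absolute constants $C,R_0$ with the following property. If the solenoids are at mutual distances at least $6$ and $u$ is an outgoing solution at energy $1$, then
\[
\int_{|y-y_0|<R}|u|^2\le CR\,\|u\|_*^2\qquad\text{for all }y_0\in\R^2,\ R\ge R_0 .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, with a fixed radial profile near each solenoid, equal to $0$ where some $r_j\le1$ and to $1$ where all $r_j\ge2$. By interior regularity, $|u|+|Du|\le C\|u\|_*$ on the support of $\nabla\chi$. Away from the solenoids one has $\Delta|u|^2=2(|Du|^2-|u|^2)$, and both $\Im(\bar uDu)$ and
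\[
\mathcal T:=\Re(\overline{Du}\otimes Du)-\tfrac12(|Du|^2-|u|^2)\,\mathrm{Id}
\]
are divergence free. The divergence theorem for $\chi\Im(\bar uDu)$, together with \eqref{rad}, gives $\lim_{L\to\infty}\int_{r=L}|u|^2\le C\|u\|_*^2$.

For $R\ge1$ let $\psi:=(|y-y_0|^2+R^2)^{1/2}$. The flux of $\chi\mathcal T\nabla\psi$ at infinity is the limit just estimated. Hence $\int\chi\tr(\mathcal T\psi'')\le C\|u\|_*^2$. Since $\psi''\ge R^2\psi^{-3}$, one has
\[
\tr(\mathcal T\psi'')\ge R^2\psi^{-3}|Du|^2-\tfrac14\Delta\psi\,\Delta|u|^2
=R^2\psi^{-3}|u|^2+\big(\tfrac12R^2\psi^{-3}-\tfrac14\Delta\psi\big)\Delta|u|^2 .
\]
We multiply by $\chi$ and integrate the last term twice by parts. By \eqref{rad} there is no contribution from infinity. The last bracket and its gradient are bounded, and its Laplacian is $O(\psi^{-3})$, uniformly in $R$. Therefore
\[
R^2\int\chi\psi^{-3}|u|^2\le C\|u\|_*^2+C\int\chi\psi^{-3}|u|^2 .
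\]
The integral is finite, so the last term can be absorbed for large $R$. It remains to note that $\psi\le\sqrt2R$ for $|y-y_0|<R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\pp_n\to\pp$ and $\kappa_n\to\infty$. Let $u_n$ be an outgoing solution at energy $1$ for $\pp_n$ dilated by $\kappa_n$, with $\|u_n\|_*=1$. We show that, along a subsequence,
\begin{equation}\label{subseq}
\Gamma_0u_n\to\xi\ne0,\qquad\Gamma_1u_n\to M_\infty\xi .
\end{equation}
This excludes $|\Gamma_1u_n-M_\infty\Gamma_0u_n|\ge\varepsilon|\Gamma_0u_n|$ for any fixed $\varepsilon>0$, and so proves the proposition.

Fix $j$ and move the $j$-th solenoid to the origin. By Lemmas \ref{morawetz} and \ref{basic}.a), a subsequence of $v_n:=e^{i\phi_j}u_n$ converges locally, together with its boundary values, to a solution $v$ of $\LL_jv=v$ in the whole plane. One has $\int_{r<R}|v|^2\le CR$ for $R\ge R_0$. The $m$-th Fourier coefficient of $v$ solves Bessel's equation, so it equals
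\[
r^{-1/2}(v^+_me^{ir}+v^-_me^{-ir})+O(r^{-3/2}).
\]
The bound on $v$, applied to finitely many modes at a time, gives $\sum_m|v_m^-|^2\le C$. Let $v^-\in L^2(\mathbb S^1)$ have the Fourier coefficients $v^-_m$. We claim that $v^-=0$.

For $g\in C^\infty(\mathbb S^1)$ set $\varphi_g:=\chi(r)r^{-1/2}e^{-ir}g(\theta)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Then $|(\LL_j-1)\varphi_g|\le C\|g\|_{C^2}(1+r)^{-5/2}$. A dyadic decomposition and Lemma \ref{morawetz} give
\begin{equation}\label{tail}
\int_{r>R}r^{-5/2}\big(|v_n|+|v|\big)\le C/R .
\end{equation}
Green's formula yields
\begin{equation}\label{pair}
\int\overline{(\LL_j-1)\varphi_g}\;v=-2i\langle g,v^-\rangle
\end{equation}
for trigonometric polynomials $g$, and hence by \eqref{tail} for all smooth $g$.

Assume now that the support of $g$ avoids the directions of the vectors $a_l-a_j$, $l\neq j$, of $\pp$. For large $n$, $\varphi_g$ is then supported in the set $\Omega_j$ of the $n$-th configuration. The integral in \eqref{pair}, formed with $v_n$ and the $n$-th flux, vanishes by Green's formula and \eqref{rad}. By \eqref{tail} we may pass to the limit, and $\langle g,v^-\rangle=0$. So the $L^2$ function $v^-$ is supported in a finite set, which proves the claim.

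Each Fourier coefficient of $v$ is thus a multiple of $H^{(1)}_{|m+\alpha_j|}(r)$. Since $v\in L^2_{\rm loc}$, only $m=0$ and $m=-1$ can occur. Hence $v$ is the outgoing one-solenoid solution determined by $\Gamma_0v$. We do this for all $j$. Since $\|u_n\|_*=1$, at least one of the limits is non-zero, and Lemma \ref{basic}.d) for $N=1$ gives \eqref{subseq}.
\end{proof}

It follows that, locally uniformly in $\pp$,
\begin{equation}\label{Thigh}
T_s(\kappa)[\xi]=\Theta[\xi]+\sum_\iota\big(c_\iota\sigma_s(\nu_\iota)+o(1)\big)\kappa^{2\nu_\iota}|\xi_\iota|^2,
\qquad\kappa\to+\infty .
\end{equation}
Let $s$ be as in Theorem \ref{thm0} and let $\kappa$ be large. The form \eqref{Thigh} is positive definite on the kernel of $\xi\mapsto(\xi_\iota)_{\nu_\iota>s}$. It is negative definite on any fixed complement of this kernel, since the negative terms grow faster than the others. By Lemma \ref{BS}, this proves the second equality in \eqref{ranks}.

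\subsection{The contribution of low energies}

Fix a configuration $\pp_0$ with total flux $\beta_0$ and exponents $\mu^0_m$, and let $\Sigma:=\{m\mid\mu_m^0<1\}$. Set $\tau:=2$ if $\beta_0\notin\Z$ and $\tau:=3/2$ otherwise. The estimates below refer to the limit $(\pp,z)\to(\pp_0,0)$, and they are uniform in $m$, $U$ and $\xi$.

At $r=\rho$, the operator $-r\partial_r$ multiplies the $m$-th term of \eqref{out} by $\mu_m+w_m(z)$, where
\[
w_m(z):=k\rho\,K_{\mu_m-1}(k\rho)/K_{\mu_m}(k\rho),\qquad w_m(0):=0 .
\]
The following properties are checked in Appendix \ref{appB}.

\begin{lemma}\label{bessel}
One has $\sup_m|w_m|\to0$, and moreover:
\begin{enumerate}
\item[i)] if $0<\mu_m^0<1$, then $w_m/k^{2\mu_m}$ has a positive limit;
\item[ii)] if $\mu_m^0=0$, then $\arg w_m\to0$ and $|w_m|\ge|k|^{1/2}$;
\item[iii)] if $\mu_m^0\ge1$, then $\arg(w_m/k^2)\to0$ and $|w_m|\le C|k|^\tau$.
\end{enumerate}
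\end{lemma}

Let $\VV$ be the completion of the space of smooth functions on $\overline B$ vanishing near the solenoids, for the norm $\|v\|_\VV^2:=\int_B|Dv|^2+\sum_m\mu_m|b_m(v)|^2$. Expansion in Fourier series about $a_j$ gives Hardy's inequality $\int r_j^{-2}|v|^2\le C\int|Dv|^2$ on a small disc. Combining it with $|\nabla|v||\le|Dv|$ and with the usual Poincar\'e and trace inequalities, one finds $\VV\subset H^1(B)$ and
\begin{equation}\label{poinc}
\|v\|_{L^2(B)}^2+\sum_m|b_m(v)|^2\le C\|v\|_\VV^2,
\end{equation}
locally uniformly in $\pp$. We also set
\[
W_z(u,v):=-z\langle u,v\rangle_{L^2(B)}+\sum_mw_m(z)\,\overline{b_m(u)}\,b_m(v).
\]

\begin{prop}\label{low}
One has
\begin{equation}\label{bdiff}
|b_m(\gamma(z)\xi)-b_m(\xi)|\le C|k|^\tau|\xi|+C\sum_{l\in\Sigma}|w_l(z)|\,|b_l(\gamma(z)\xi)| .
\end{equation}
For $\xi\in\GG$, $k>0$, $\kappa>0$ and fixed $s\in(0,1)$, one has
\begin{align}
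T(-k^2)[\xi]&=T(0)[\xi]+\sum_{m\in\Sigma}\big(1+o(1)\big)|w_m(-k^2)|\,|b_m(\xi)|^2+O(k^\tau)|\xi|^2,\label{Tneg}\\
T_s(\kappa)[\xi]&=T(0)[\xi]+\sum_{m\in\Sigma}\big(\sigma_s(\mu_m^0)+o(1)\big)|w_m(\kappa^2)|\,|b_m(\xi)|^2-G(\xi),\label{Tlow}
\end{align}
where $c\kappa^2|\xi|^2\le G(\xi)\le C\kappa^\tau|\xi|^2$.
\end{prop}

\begin{proof}
Let $u_z:=\gamma(z)\xi$ and $v:=u_z-u_0$. By Lemma \ref{basic}, $\|u_z\|_{L^2(B)}$ is comparable to $|\xi|$, and $\sum_m|b_m(u_z)|^2\le C|\xi|^2$. Since $\Gamma_0v=0$, one has $v|_B\in\VV$. Green's formula in $B$ gives
\[
\big(M(0)-M(z)\big)[\xi]=W_z(u_0,u_0)+W_z(u_0,v),\qquad\|v\|_\VV^2=-W_z(v,u_z).
\]
Set $\epsilon(u):=|z|\,\|u\|_{L^2(B)}+(\sum_m|w_m|^2|b_m(u)|^2)^{1/2}$. The second identity and \eqref{poinc} give $\|v\|_\VV\le C\epsilon(u_z)$, which implies \eqref{bdiff}. As $\epsilon(v)=o(\|v\|_\VV)$, we also get $\|v\|_\VV\le C\epsilon(u_0)$, and then $|W_z(u_0,v)|\le C\epsilon(u_0)^2$. Because $\sup_m|w_m|\to0$, this means that
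\[
\big(M(0)-M(z)\big)[\xi]=(1+o(1))\,k^2\|u_0\|^2_{L^2(B)}+\sum_m(1+o(1))\,w_m(z)|b_m(\xi)|^2 .
\]
Both expansions now follow from Lemma \ref{bessel}. For $z=\kappa^2$, the first term and the terms with $m\notin\Sigma$ have arguments tending to $-\pi$. Since $\sigma_s(1)=-1$, they make up $-G(\xi)$.
\end{proof}

\begin{corol}\label{positive}
Fix $s\in(0,1)$ and $c>0$. If $(\pp,\kappa)$ is close enough to $(\pp_0,0)$, then $T_s(\kappa)$ is positive definite on every subspace of $\GG$ on which
\begin{equation}\label{coerc}
T(0)[\xi]\ge0\qquad\text{and}\qquad T(0)[\xi]+\sum_{\mu^0_m<s}|b_m(\xi)|^2\ge c|\xi|^2 .
\end{equation}
\end{corol}

\begin{proof}
Let $\omega$ be the minimum of $1$ and of the $|w_m(\kappa^2)|$ with $\mu_m^0<s$. In \eqref{Tlow}, the sum of $T(0)[\xi]$ and of the terms with $\mu^0_m<s$ is at least $c'\omega|\xi|^2$ for some $c'>0$. By Lemma \ref{bessel}, the other terms are $o(\omega)|\xi|^2$.
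\end{proof}

We can now prove the first equality in \eqref{ranks}. Take $\pp=\pp_0$, and let $\mathcal N$ be the negative spectral subspace of $T(0)$. For $\xi=\xi^-+\xi^0\in\mathcal N\oplus\mathcal K_s$, the terms of \eqref{Tlow} with $\mu_m>s$ are non-positive, and those with $\mu_m<s$ are $o(|\xi^-|^2)$. As $T(0)[\xi]\le-c|\xi^-|^2$, the form $T_s(\kappa)$ is negative definite on $\mathcal N\oplus\mathcal K_s$ for small $\kappa$. On the orthogonal complement \eqref{coerc} holds, so it is positive definite there. Its index is thus $n_-+\nn(s)$, and the proof of Theorem \ref{thm0} is complete.

\section{Higher degree Levinson's theorem}\label{sechigh}

\subsection{Families and loops}

Let $X$ be a compact metric space. A \emph{family} is a continuous map $X\ni x\mapsto(\pp_x,U_x)$, with $N$ fixed. We often omit the subscript $x$. We consider families satisfying one of the following assumptions.
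\begin{enumerate}
\item[(A)] The total flux is never an integer, and $x\mapsto P_x$ is norm continuous.
\item[(B)] The numbers $n_-$ and $n_0$ are locally constant on $X$. The total flux is arbitrary.
\end{enumerate}
In both cases, resonances decaying more slowly than $r^{-1}$ may appear and disappear, and $\dim\GG$ may jump. Under (A), negative eigenvalues may also turn into eigenvalues at the threshold.

Suppose that $e^{2\pi is}\notin\sigma(S_x(\kappa))$ for all $x\in X$ and $\kappa\in\{\kappa_0,\kappa_1\}$, where $\kappa_0<\kappa_1$. Let $\log_s$ be the logarithm with imaginary part in $(2\pi(s-1),2\pi s)$. We define a continuous map $\widehat S:X\times\mathbb S^1\to U(2N)$ by running successively through the paths
\begin{gather*}
e^{t\log_sS_x(\kappa_0)}\quad(0\le t\le1),\qquad
S_x(\kappa)\quad(\kappa_0\le\kappa\le\kappa_1),\\
e^{(1-t)\log_sS_x(\kappa_1)}\quad(0\le t\le1).
\end{gather*}
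This loop is built from the scattering matrix alone.

We denote by $\ind:K_1(C(X\times\mathbb S^1))\to K_0(C(X))$ the index map of the Toeplitz extension, with the sign used in \cite[App.~A]{KPR}. All we need is that $\ind[e^{2\pi itQ}]_1=[Q]_0$, where $t\in[0,1]$ and $Q$ is a continuous family of projections.

\begin{theorem}\label{main}
Assume (A) or (B). Then the spaces $\EE_x$ form a subbundle $\EE$ of $X\times\C^{2N}$. Under (A), $\Gamma_0$ is a bundle isomorphism from $\ran P$ onto $\EE$. There is $s_0<1$ such that, for each $s\in(s_0,1)$, all sufficiently small $\kappa_0$ and all sufficiently large $\kappa_1$, the following holds.
\begin{enumerate}
\item[i)] One has $e^{2\pi is}\notin\sigma(S_x(\kappa))$ for all $x\in X$ and all $\kappa\notin(\kappa_0,\kappa_1)$.
\item[ii)] The projection $Q:=Q_s(\kappa_0)$ is continuous on $X$, and $QV(\kappa_0)^{1/2}$ is a bundle isomorphism from $\EE$ onto $\ran Q$.
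\item[iii)] The map $\widehat S$ is homotopic in $U(2N)$ to $(x,t)\mapsto e^{-2\pi itQ_x}$.
\end{enumerate}
In particular $\ind[\widehat S]_1=-[\EE]$, and under (A)
\[
\ind[\widehat S]_1=-[P]_0 .
\]
If $X$ is a closed oriented manifold of dimension $2l$ and $\Pi$ is a family of projections with range isomorphic to $\EE$, then
\begin{equation}\label{numer}
\frac{(-1)^l\,l!}{(2\pi i)^{l+1}(2l+1)!}\int_{X\times\mathbb S^1}\tr\big[(\widehat S^*\dd\widehat S)^{2l+1}\big]
=-\frac1{(2\pi i)^l\,l!}\int_X\tr\big[\Pi(\dd\Pi)^{2l}\big].
\end{equation}
\end{theorem}

As usual, the integrals in \eqref{numer} are computed with smooth representatives of the homotopy classes.

\begin{proof}
1) \emph{The operators $\Theta_x$ are uniformly bounded below.} Otherwise there are $x_n\to x_0$ and unit eigenvectors $e_n$ of $\Theta_{x_n}$ whose eigenvalues tend to $-\infty$.

Assume (A). For each fixed $z<0$ one has $T_{x_n}(z)[e_n]<0$ for large $n$. So there are normalized eigenfunctions $\psi_n$ with eigenvalues $z_n\to-\infty$. For any test function $\varphi$ supported away from the solenoids of $x_0$, one has $\langle\varphi,\psi_n\rangle=z_n^{-1}\langle\LL\varphi,\psi_n\rangle\to0$. Hence $\psi_n\to0$ weakly, and $P_{x_0}\psi_n\to0$. This contradicts $P_{x_n}\psi_n=\psi_n$.

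Assume (B). Let $\Pi_n$ be the spectral projection of $U_{x_n}$ for a small fixed neighbourhood of $\sigma(U_{x_0})\setminus\{-1\}$. On $\GG_{x_0}$ one has $\Pi_n\to1$ and $\Theta_{x_n}\Pi_n\to\Theta_{x_0}$, while $\Pi_ne_n=0$ for large $n$. Let $\mathcal N$ be the negative spectral subspace of $T_{x_0}(0)$. Since $M(0)$ is continuous, $T_{x_n}(0)$ is negative definite on $\Pi_n\mathcal N\oplus\C e_n$ for large $n$. So $n_-(x_n)>n_-(x_0)$, a contradiction.

Choose $C_0$ with $\Theta_x+C_0\ge1$ for all $x$. Let $Y_x$ be equal to $(\Theta_x+C_0)^{-1/2}$ on $\GG_x$ and to $0$ on $\GG_x^\perp$. An eigenvalue $e^{i\varphi}$ of $U$ gives the eigenvalue $-\tan(\varphi/2)$ of $\Theta$. The spectra of all $U_x$ thus lie in an arc $-\pi\le\varphi\le\varphi_0<\pi$, on which $Y_x$ is a continuous function of $U_x$. For $z\le0$ the matrix
\[
\widetilde T_x(z):=1-Y_x\big(C_0+M(z)\big)Y_x
\]
is therefore continuous in $(x,z)$. It equals $1$ on $\GG_x^\perp$, and $\widetilde T_x(z)[\eta]=T_x(z)[Y_x\eta]$ for $\eta\in\GG_x$.

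The lower bound has two more consequences. By Lemma \ref{basic}.c) and d), the eigenvalues of the operators $H^{U_x}$ are uniformly bounded below. Also, on a compact subset of $X\times(0,\infty)$ the form $T_s(\kappa)$ is positive definite for $s$ close to $1$. By Lemma \ref{BS} the spectrum of $\Phi$ then stays away from $1$, so $\Phi$ is continuous on $X\times(0,\infty)$.

\medskip
2) \emph{The spaces $\EE_x$ form a bundle.} Let $x_n\to x_0$, and let $\psi_n$ be normalized eigenfunctions at $x_n$. By Lemma \ref{basic}.a), along a subsequence the eigenvalues converge and $\psi_n$ converges locally, together with its boundary values. Under (A) one has $\psi_n=P_{x_0}\psi_n+o(1)$, so the convergence holds in norm. Applying this to orthonormal bases of eigenfunctions, we see that $\Gamma_0P_x$ is continuous. As $\Gamma_0$ is injective on $E_x$, this settles case (A).

Assume (B), and fix $z<0$ above the negative eigenvalues at $x_0$. For $x$ near $x_0$, the index of $\widetilde T_x(z)$ is at least $n_-(x_0)=n_-(x)$. So all negative eigenvalues stay below $z$. By \eqref{out} their eigenfunctions decay exponentially, uniformly in $x$, and the convergence above again holds in norm. Thus the negative spectral projection $P^-_x$ and the map $\Gamma_0P^-_x$ are continuous.

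To treat the energy $0$, take any $s<1$ with $\nn_{x_0}(s)=n_0(x_0)$. All $s$ close to $1$ have this property. Set
\begin{equation}\label{defZ}
\mathcal Z_x:=\{\eta\in\ker\widetilde T_x(0)\mid b_m(Y_x\eta)=0\text{ whenever }\mu_m(x_0)<s\}.
\end{equation}
This is the kernel of a matrix which depends continuously on $x$. Hence, near $x_0$,
\[
n_0(x)\le\nn_x(s)\le\dim\mathcal Z_x\le\dim\mathcal Z_{x_0}=n_0(x_0),
\]
and by (B) these numbers are equal. So $\mathcal Z_x$ is continuous, and so is $\EE_x=\Gamma_0\ran P_x^-\dotplus Y_x\mathcal Z_x$.

\medskip
3) \emph{Choice of $s_0$.} We take $s_0<1$ larger than all the $\nu_\iota$ of the family. Under (A) we also take it larger than all its exponents $\mu_m<1$. Under (B) we require that $\nn_x(s_0)=n_0(x)$ for all $x$, which is possible by step 2 and compactness. Fix $s\in(s_0,1)$. By \eqref{Thigh} and step 1, $T_s(\kappa)$ is positive definite for all $x$ when $\kappa$ is large. By Lemma \ref{BS}, this gives i) at high energy and $Q_s(\kappa_1)=0$.

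In steps 4 and 5 we fix $x_0$, let $(x,\kappa)\to(x_0,0)$, and use Proposition \ref{low} with $\pp_0=\pp_{x_0}$.

\medskip
4) \emph{The form $T_s(\kappa)$ is negative definite on $\EE_x$.} Let $(\psi_i)$ be an orthonormal basis of eigenfunctions for the negative eigenvalues $-k_i^2$, and let $\xi_i:=\Gamma_0\psi_i$. These vectors are bounded by step 2. We claim that
\begin{equation}\label{small}
|w_m(\kappa^2)|\,|b_m(\xi_i)|^2=o(k_i^2+\kappa^2),\qquad m\in\Sigma .
\end{equation}
It suffices to check this along sequences on which $k_i$ converges. It is clear if the limit is positive. If $k_i\to0$, we are in case (A), and we may assume that $\psi_i$ converges in norm to an eigenfunction with eigenvalue $0$. For $m\in\Sigma$, the $m$-th term of \eqref{out} vanishes for this limit, since $r^{-\mu^0_m}$ is not square integrable at infinity. The same term for $\psi_i$ has $L^2$ norm at least $ck_i^{\mu_m-1}|b_m(\psi_i)|$. Hence $b_m(\psi_i)=o(k_i^{1-\mu_m})$, and \eqref{bdiff} gives
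\[
b_m(\xi_i)=b_m(\psi_i)+O(k_i)=o(k_i^{1-\mu_m}).
\]
Since $\kappa^{2\mu_m}k_i^{2-2\mu_m}\le\kappa^2+k_i^2$, the claim follows.

Any $\xi\in\EE_x$ can be written as $\sum_it_i\xi_i+\xi^0$ with $\xi^0\in\mathcal K_1$, and $\sum_i|t_i|^2\le C|\xi|^2$ by step 2. Moreover $b_m(\xi^0)=0$ for $m\in\Sigma$. From \eqref{Tlow}, \eqref{onE} and \eqref{small} we obtain
\[
T_s(\kappa)[\xi]\le-\sum_i|t_i|^2k_i^2+o(1)\sum_i|t_i|^2(k_i^2+\kappa^2)-c\kappa^2|\xi|^2,
\]
which is negative for $\xi\ne0$.

\medskip
5) \emph{The form $T_s(\kappa)$ is positive definite on a subspace of $\GG_x$ of codimension at most $\dim\EE_x$.}

Assume (B). Let $\mathcal F_x\subset\GG_x$ be the sum of the negative spectral subspace of $\widetilde T_x(0)$ and of the space \eqref{defZ}. It has dimension $n_-+n_0$ and is continuous in $x$. On $\mathcal F_x^\perp$ one has $\widetilde T_x(0)\ge0$ and
\[
\widetilde T_x(0)[\eta]+\sum_{\mu_m^0<s}|b_m(Y_x\eta)|^2\ge c|\eta|^2 .
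\]
The last inequality holds at $x_0$ by \eqref{defZ}, and nearby by continuity. So Corollary \ref{positive} applies to $Y_x(\GG_x\cap\mathcal F_x^\perp)$.

Assume (A). Choose $\delta>0$ such that $\delta^{2\mu^0_m}<\sigma_s(\mu_m^0)$ for $m\in\Sigma$, and set $k:=\delta\kappa$. Comparing \eqref{Tneg} with \eqref{Tlow}, we get
\begin{equation}\label{compare}
T(-k^2)[\xi]\le T_s(\kappa)[\xi]+Ck^2|\xi|^2 .
\end{equation}
We show that $T_s(\kappa)$ is positive definite on $\{\xi\in\GG_x\mid P_x\gamma(-k^2)\xi=0\}$. If not, there are $(x_n,\kappa_n)\to(x_0,0)$ and unit vectors $\xi_n$ in these spaces with $T_s(\kappa_n)[\xi_n]\le0$. The functions $f_n:=\gamma(-k_n^2)\xi_n$ are orthogonal to the bound states, so $h[f_n]\ge0$. By \eqref{BKV} and \eqref{compare},
\[
k_n^2\|f_n\|^2\le h[f_n]+k_n^2\|f_n\|^2=T(-k_n^2)[\xi_n]\le Ck_n^2 .
\]
Thus $(f_n)$ is bounded in $L^2(\R^2)$, and $T(-k_n^2)[\xi_n]\to0$. Write $\xi_n=Y_{x_n}\eta_n$ with $\eta_n\in\GG_{x_n}$. Then $|\eta_n|^2=\Theta[\xi_n]+C_0$ is bounded, and we may assume that $\eta_n\to\eta$. The limit $\xi=Y_{x_0}\eta$ of $\xi_n$ is a unit vector of $\GG_{x_0}$, and
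\[
T_{x_0}(0)[\xi]\le\widetilde T_{x_0}(0)[\eta]=0 .
\]
By Lemma \ref{basic}.c), $f_n\to f:=\gamma(0)\xi\ne0$ locally. Hence $f\in L^2$ and $f_n\to f$ weakly. The continuity of $P$ gives $P_{x_0}f=0$, and \eqref{T0h} gives $h[f]\le0$. This is impossible, because $H^{U_{x_0}}$ is non-negative and injective on $\ker P_{x_0}$.

\medskip
6) \emph{Conclusion.} By steps 4 and 5 and compactness, for small $\kappa$ and all $x$ the form $T_s(\kappa)$ is non-degenerate, and $\EE_x$ is a maximal negative subspace. Lemma \ref{BS} and the continuity of $\Phi$ give i) and ii).

One has $\log_sS(\kappa_0)=2\pi i(\Phi(\kappa_0)-Q)$ and $\log_sS(\kappa_1)=2\pi i\Phi(\kappa_1)$. Since $Q$ commutes with $\Phi(\kappa_0)$, it follows that $\widehat S=e^{2\pi i\Psi}$, where $\Psi$ runs through
\[
Q+t(\Phi(\kappa_0)-Q),\qquad\Phi(\kappa),\qquad(1-t)\Phi(\kappa_1).
\]
This is a path of self-adjoint matrices from $Q$ to $0$, continuous in $x$. Interpolating linearly between it and the path $(1-t)Q$ proves iii).

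By homotopy invariance, it suffices to check \eqref{numer} for $u=e^{-2\pi itQ}$ and $\Pi=Q$, with $Q$ smooth. One has $u^*\dd u=-2\pi iQ\,\dd t+(e^{-2\pi it}-1)u^*\dd Q$ and $u^*(\dd Q)u^*=e^{2\pi it}\dd Q$. Therefore
\[
\tr\big[(u^*\dd u)^{2l+1}\big]=-2\pi i(2l+1)(-4\sin^2\pi t)^l\,\dd t\wedge\tr\big[Q(\dd Q)^{2l}\big].
\]
The equality $\int_0^1(4\sin^2\pi t)^l\dd t=\binom{2l}l$ finishes the proof.
\end{proof}

\begin{rem}
Let $N=1$, and suppose as in \cite{KPR} that the wave operators $\Omega_-$ are norm continuous. Then so is $P=1-\Omega_-\Omega_-^*$, and (A) holds. Theorem \ref{main} and the theorem of \cite[Sec.~5.3]{KPR} then compute the same class. The two logarithmic paths take the place of the edges at energies $0$ and $+\infty$ of the symbol of $\Omega_-$.
\end{rem}

\subsection{Optimality and examples}

\begin{prop}\label{converse}
Consider a family whose total flux is constant or never an integer. Suppose that property i) of Theorem \ref{main} holds for some $s<1$ larger than all $\nu_\iota$ and all $\mu_m<1$. Then $n_-+n_0$ is locally constant. For $N=1$, this gap property, the norm continuity of $P$, and the local constancy of the number of eigenvalues are equivalent.
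\end{prop}

\begin{proof}
The winding number of $\det\widehat S_x$ is locally constant in $x$. As in step 6 above, it equals $\rank Q_s(\kappa_1)-\rank Q_s(\kappa_0)$. By i) and \eqref{ranks}, this is $-n_--n_0$. For $N=1$ one has $n_0=0$, because $r^{-\mu}$ is not locally square integrable for $\mu>1$. So the gap property implies (B), step 2 shows that (B) implies (A), and (A) implies the gap property.
\end{proof}

\begin{example}[Every bundle occurs]
Fix $\pp$, and let $\Pi_x$ be any continuous family of projections in $\C^{2N}$. Set $U_x:=e^{i\varphi}\Pi_x-(1-\Pi_x)$, where $\tan(\varphi/2)>\|M(0)\|$. Then $T(0)$ is negative definite on $\GG_x=\ran\Pi_x$. So (B) holds, $P=P^-$ is continuous, and $\ran P\cong\EE=\ran\Pi$. Every complex vector bundle over $X$ is thus a bundle of bound states when $N$ is large enough. For the tautological bundle over $\C P^l$, with $l\le2N-1$, both sides of \eqref{numer} equal $\pm1/l!$.

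For $N=1$, on the other hand, any bundle $\EE$ of constant rank is trivial or pulled back from $\C P^1$. Hence \eqref{numer} reads $0=0$ for all $l\ge2$.
\end{example}

\begin{example}[Discontinuous wave operators]
In the previous example take $N=1$, $\alpha_1\ne1/2$ and the tautological bundle over $X=\C P^1$. Each operator has one isolated eigenvalue, and the Chern number is $\pm1$. One has $\dn_x(1/2)=1$, except at one point where it vanishes. By \eqref{ranks}, $S_x(+\infty)$ is discontinuous at this point. So are the symbol of the wave operator and the wave operator itself. This family is covered by Theorem \ref{main}, but not by \cite{KPR}.
\end{example}

\begin{example}[Integer total flux]
Let $N=2$ and $\alpha_1+\alpha_2=1$. In the complex coordinate $\zeta$, the function
\[
u=e^{-i\alpha_1\theta_1-i\alpha_2\theta_2}(\zeta-a_1)^{\alpha_1-1}(\zeta-a_2)^{\alpha_2-1}
\]
is a solution at energy $0$, and $|u|\sim r^{-1}$. Let $\xi:=\Gamma_0u/|\Gamma_0u|$, $\GG:=\C\xi$ and $\Theta_x:=M(0)[\xi]+x$ for $x\in[0,1]$. Then $P_x=0$ for all $x$, whereas $n_0(0)=1$ and $n_0(x)=0$ for $x>0$. By Proposition \ref{converse}, the conclusion of Theorem \ref{main} fails. So the condition on the total flux cannot be dropped from (A).
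\end{example}

At integer total flux, we leave open the case of families in which a negative eigenvalue turns into a zero eigenvalue or into a $p$-resonance.

\section{Comparison with the free Laplacian}\label{secfree}

In this section $\pp$ is fixed. Let $h_m^\pm$ be the solutions of Bessel's equation of order $\mu_m$ with $h_m^\pm(t)\sim t^{-1/2}e^{\pm it}$ at infinity. If $u$ is a solution at energy $\kappa^2$, the Fourier coefficients of $e^{i\phi_\infty}u$ outside $B$ have the form
\[
\sqrt\kappa\,\big(u_m^-h_m^-(\kappa r)+u_m^+h_m^+(\kappa r)\big).
\]
The \emph{full scattering matrix} $\FS^U(\kappa)$ is the unitary operator in $\ell^2(\Z)$ which maps $u^-$ to $u^+$ for the solutions satisfying \eqref{bc}. Up to a constant unitary factor, this is the stationary scattering matrix of the pair $(H^U,-\Delta)$. We write $\{\beta\}$ for the fractional part of $\beta$.

\begin{theorem}\label{free}
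For all $\pp$ and $U$, the derivative of $\FS=\FS^U$ in $\kappa$ has finite rank. As an improper integral,
\begin{align*}
\frac1{2\pi i}\int_0^\infty\Tr(\FS^*\FS')\,\dd\kappa
={}&-n_--\int_0^1\nn(s)\,\dd s+\int_0^1\dn(s)\,\dd s\\
&-\frac12\sum_j\alpha_j(1-\alpha_j)+\frac12\{\beta\}(1-\{\beta\}).
\end{align*}
If $U$ depends smoothly on a point of a closed oriented manifold $X$ of dimension $2l\ge2$, then the forms $\Tr[(\FS^*\dd\FS)^{2l+1}]$ and $\tr[(S^*\dd S)^{2l+1}]$ have the same integral over $X\times[\kappa_0,\kappa_1]$, for all $0<\kappa_0<\kappa_1$.
\end{theorem}

The constant $\frac12\alpha(1-\alpha)$ is known from the heat trace of one solenoid \cite{CGO}, and from Tamura's work on the spectral shift function for two solenoids \cite{Ta}. Step 2 below uses an idea from the deformation theory of Sato, Miwa and Jimbo \cite{SMJ}: a derivative of a solution is identified by its singularities.

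\begin{proof}
1) \emph{Reduction to the Friedrichs extension.} For solutions with finitely supported incoming data, Green's formula reads
\begin{equation}\label{green}
\langle\Gamma_0u,\Gamma_1v\rangle-\langle\Gamma_1u,\Gamma_0v\rangle
=2i\kappa\big(\langle u^+,v^+\rangle-\langle u^-,v^-\rangle\big).
\end{equation}
Let $g\in\ell^2(\Z)$ be finitely supported. Cutting off the incoming wave inside $B$ and applying Lemma \ref{basic}.b), we get a unique solution $u_g$ with $u_g^-=g$ and $\Gamma_0u_g=0$. By definition $u_g^+=\FS^Fg$. Define $F\xi:=(\gamma(\kappa^2)\xi)^+$. All these objects are smooth in $\kappa>0$, see Appendix \ref{appA}. From \eqref{green} we get
\[
V=\kappa F^*F,\qquad\Gamma_1u_g=2i\kappa F^*\FS^Fg .
\]
The function $u_g+\gamma(\kappa^2)(\Theta-M)^{-1}\Gamma_1u_g$ satisfies \eqref{bc}. With the isometry $I:=\sqrt\kappa FV^{-1/2}$, this gives
\[
\FS^U=(ISI^*+1-II^*)\,\FS^F .
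\]
Hence $\FS^U=A_1(S\oplus1)A_2$, with smooth unitaries $A_1,A_2$ depending only on $\kappa$. The two $(2l+1)$-forms therefore differ by
\[
(2l+1)\,\dd\kappa\wedge\Tr\big[A_1^*A_1'(\dd_XS\,S^*)^{2l}+A_2'A_2^*(S^*\dd_XS)^{2l}\big].
\]
For $l\ge1$ the last trace is exact on $X$, because $(S^*\dd_XS)^{2l}=-\dd_X(S^*\dd_XS)^{2l-1}$ and $(\dd_XS\,S^*)^{2l}=\dd_X(\dd_XS\,S^*)^{2l-1}$. This proves the last assertion. In degree zero, Theorem \ref{thm0} shows that it remains to treat $\FS^F$.

\medskip
2) \emph{The derivative of $\FS^F$.} The function $v:=(\kappa\partial_\kappa-y\cdot D-\frac12)u_g$ is a solution at energy $\kappa^2$, with $v^-=0$ and $v^+=\kappa(\FS^F)'g$. Near $a_j$, write $\zeta_j:=\zeta-a_j$. The terms of order less than $1$ in the expansion of $\sqrt{2\pi}\,e^{i\phi_j+i\alpha_j\theta_j}u_g$ are
\[
\frac{(\Gamma_1u_g)_{(j,0)}}{2\alpha_j}\,\zeta_j^{\alpha_j}
+\frac{(\Gamma_1u_g)_{(j,-1)}}{2(1-\alpha_j)}\,\bar\zeta_j^{\,1-\alpha_j}.
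\]
In this gauge $y\cdot D=\zeta\partial+\bar\zeta\bar\partial$. The functions $\zeta_j^{\alpha_j-1}$ and $\bar\zeta_j^{-\alpha_j}$ are the singular terms of the modes $-1$ and $0$, respectively. With the modes in the order $0,-1$, we find
\[
\Gamma_0v=-J\Gamma_1u_g,\qquad J:=\frac12\bigoplus_j\begin{pmatrix}0&\bar a_j\\a_j&0\end{pmatrix}.
\]
So $v=-\gamma(\kappa^2)J\Gamma_1u_g$, and $(\FS^F)'=-2iFJF^*\FS^F$. Setting $f(\kappa):=\tr[JM(\kappa^2)]$, we obtain
\begin{equation}\label{delay}
\frac1{2\pi i}\Tr\big[(\FS^F)^*(\FS^F)'\big]=-\frac{\Im f(\kappa)}{\pi\kappa}.
\end{equation}

\medskip
3) \emph{A contour integral.} The function $f$ extends holomorphically to $\Im\kappa>0$ and continuously to $\Im\kappa\ge0$, with $f(-\bar\kappa)=\overline{f(\kappa)}$. Since $\nu_{(j,0)}+\nu_{(j,-1)}=1$, Proposition \ref{high} gives $f(\kappa)=o(|\kappa|)$ on the real axis. Lemma \ref{basic}.d) gives $f(ik)=O(e^{-\delta k})$.

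The same two results show that $\|M(z)\|\le C|z+i|$ for real $z$, and this bound extends to $\Im z\ge0$. Indeed, for $m:=M[\xi]$ and $\varepsilon>0$, the function $m/(1-i\varepsilon m)$ is bounded and has modulus at most $|m|$. One applies the maximum principle to its quotient by $z+i$ and lets $\varepsilon\to0$.

The Phragm\'en-Lindel\"of principle in the two quadrants now shows that $e^{-i\delta\kappa}f(\kappa)/(\kappa+i)$ is bounded. It is then the Poisson integral of a function vanishing at infinity. Hence $f(\kappa)=o(|\kappa|)e^{-\delta\Im\kappa}$, uniformly in the closed half-plane. The integral of $f(\kappa)/\kappa$ over a large half-circle thus tends to $0$, and Cauchy's theorem gives
\[
\int_0^\infty\Im f(\kappa)\,\frac{\dd\kappa}\kappa=\frac\pi2f(0).
\]
By \eqref{delay}, the contribution of $\FS^F$ is $-\frac12f(0)$.

\medskip
4) \emph{The value of $f(0)=\Re\sum_ja_jM(0)_{(j,0),(j,-1)}$.} After multiplication by $e^{i\sum_j\alpha_j\theta_j}$, solutions at energy $0$ become harmonic functions with the monodromy of $\varpi:=\prod_j(\zeta-a_j)^{\alpha_j}$. For each integer $m$ with $1\le m<\beta$, Lemma \ref{basic}.b) provides such a function $g_m$ with vanishing $\Gamma_0$ and with $g_m-\varpi\zeta^{-m}$ bounded at infinity. Then
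\[
\frac{\varpi}{\zeta-a_j}-\sum_{1\le m<\beta}a_j^{m-1}g_m
\]
is bounded at infinity, and its only singular term is a multiple of $\zeta_j^{\alpha_j-1}$. Comparing the coefficient of $\zeta_j^{\alpha_j}$ with that of this term, we get
\[
\tfrac12M(0)_{(j,0),(j,-1)}=\sum_{l\ne j}\frac{\alpha_j\alpha_l}{a_j-a_l}
-\sum_{1\le m<\beta}a_j^{m-1}\Res_{a_j}\frac{\partial g_m}\varpi .
\]
The function $\zeta^m\partial g_m/\varpi$ is meromorphic, with at most simple poles at the $a_j$. At infinity it equals $(\beta-m)/\zeta+o(1/\zeta)$, so its residues add up to $\beta-m$. Therefore
\[
f(0)=2\sum_{j<l}\alpha_j\alpha_l-2\sum_{1\le m<\beta}(\beta-m)
=\sum_j\alpha_j(1-\alpha_j)-\{\beta\}(1-\{\beta\}).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{basic}}\label{appA}

a) Away from the solenoids this is elliptic regularity. In a small disc $r_j<2\varepsilon$, the function $e^{i\phi_j}u_n$ is a series in the regular Bessel modes $r_j^{|m+\alpha_j|}(1+O(r_j^2))e^{im\theta_j}$, plus two singular modes. The $L^2$ bound shows that the coefficients are $O((1+|m|)(2\varepsilon)^{-|m|})$, uniformly in $n$. Along a subsequence all coefficients converge, and in particular so do the boundary values. Dominated convergence gives the convergence in $L^2(r_j<\varepsilon)$.

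b) By subtracting a function supported in $B$ with the prescribed value of $\Gamma_0$, we may assume that $\xi=0$. The problem is then to find $v\in\VV$ such that
\begin{equation}\label{fred}
\langle\varphi,v\rangle_\VV+W_z(\varphi,v)=\langle\varphi,f\rangle_{L^2(B)}\qquad\text{for all }\varphi\in\VV .
\end{equation}
The sequence $(w_m(z))$ is bounded, and $\VV$ maps compactly into $L^2(B)$ and $L^2(\partial B)$. So $W_z$ is compact, and it suffices to prove uniqueness. Let $f=0$ and $\varphi=v$. If $z\le0$, then $W_z\ge0$ and $v=0$. Otherwise $\Im w_m<0$ for all $m$, by Green's formula outside $B$. The imaginary part of \eqref{fred} then gives $b_m(v)=0$ for all $m$. So the solution vanishes outside $B$, and hence everywhere. Equation \eqref{fred} also shows that the solution is smooth in $z>0$.

c) Let $(\pp_n,z_n)\to(\pp,z)$, and let $u_n$ be outgoing solutions bounded in $L^2(B)$. They are bounded on the circle $r=3\rho/4$, and the expansion \eqref{out} can be started from this circle. Since $|K_\mu(kr)|$ decreases with $r$, they are bounded in $L^2_{\rm loc}(\R^2)$. By a), a subsequence converges, and the limit is outgoing.

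If $\gamma(z_n)\xi$ were unbounded in $L^2(B)$, normalizing would produce a non-zero outgoing solution with vanishing $\Gamma_0$, contrary to b). So this sequence is bounded, and by b) its only limit point is $\gamma(z)\xi$. This proves the continuity. Finally, Green's formula in $B$ gives
\[
V(\kappa)[\xi]=-\sum_m\Im w_m(\kappa^2)\,|b_m(\gamma(\kappa^2)\xi)|^2,
\]
which is positive for $\xi\ne0$.

d) The function $K_\nu(kr)$ is proportional to
\[
r^{-\nu}-\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac k2\Big)^{2\nu}r^\nu+O(r^{2-\nu}),\qquad r\to0 .
\]
This gives the formula for $N=1$. In general, let $u_\iota$ be the one-solenoid solution in the mode $\iota=(j,m)$ with leading coefficient $1$, multiplied by $e^{-i\phi_j}$ and by a cut-off near $a_j$. Then $f_\iota:=(\LL+k^2)u_\iota$ is $O(e^{-\delta k})$ in $L^2$, and
\[
\gamma(-k^2)e_\iota=u_\iota-(H^F+k^2)^{-1}f_\iota .
\]
Since $\Gamma_1$ is bounded for the graph norm, the result follows.

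\section{Proof of Lemma \ref{bessel}}\label{appB}

Set $q:=k\rho$ and $w(\mu):=qK_{\mu-1}(q)/K_\mu(q)$. As $q\to0$, uniformly for $\mu$ in compact subsets of $[0,1)$, the power series of the Bessel functions give
\begin{align*}
qK_{1-\mu}(q)&=(1+o(1))\,\Gamma(1-\mu)(q/2)^\mu,\\
K_\mu(q)&=\frac{1+o(1)}{2\mu}\Big(\Gamma(1+\mu)(q/2)^{-\mu}-\Gamma(1-\mu)(q/2)^\mu\Big),
\end{align*}
with the obvious limit at $\mu=0$. Hence
\[
\frac1{w(\mu)}=(1+o(1))\int_0^\Lambda e^{2\mu t}\,\dd t,\qquad
\Lambda:=\ln\frac2q+\frac1{2\mu}\ln\frac{\Gamma(1+\mu)}{\Gamma(1-\mu)} .
\]
This proves i).

Let now $\mu\to0$, and set $L:=\Re\Lambda\to+\infty$. The integral from $0$ to $L$ is positive, tends to infinity, and is $o(|k|^{-1/2})$. The ratio of the integral from $L$ to $\Lambda$ to this one has modulus at most $\frac\pi2(2\mu+1/L)$. This proves ii), and also that $w(\mu)\to0$.

Finally, $K_{-\mu}=K_\mu$ and the recurrence relation give
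\[
w(1-\mu)=\frac{q^2}{w(\mu)},\qquad w(1+\mu)=\frac{q^2}{w(\mu)+2\mu}.
\]
If $\mu_m^0=1$, then $\beta_0\in\Z$ and $\mu_m=1\pm\mu$ with $\mu\to0$, so iii) follows from ii). If $\mu_m^0>1$, then $\mu_m-1$ is again one of the exponents, and it is bounded below by a positive constant. By induction $w_m=(1+o(1))\,q^2/(2\mu_m-2)$, uniformly in $m$. This proves iii), and $\sup_m|w_m|\to0$ follows.

\end{document}
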